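# Cosmology with a fractional kernel: sharp limits on $H_0$ and on the age of the Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional cosmology produces late acceleration without dark energy. It has been proposed as a way to relieve the $H_0$ tension, at the price of a Universe 26–34 Gyr old. We settle both points analytically at the background level, for every fractional order and for general log-concave kernels. In the dust plus radiation model, the Planck acoustic scale requires $H_0<60\ {\rm km\,s^{-1}Mpc^{-1}}$ for the central calibration. The bound is sharp, the exponential kernel being extremal, and the SH0ES value misses the CMB distance by more than $16\sigma$. If photons and baryons are exempted from the fractional term, which evades the known CMB temperature test, the limit becomes $57\ {\rm km\,s^{-1}Mpc^{-1}}$ for a standard early Universe. In the Riccati version of the theory, the particle horizon at last scattering is over 300 times smaller than the acoustic scale. We also show that the published ages were not measured from the big bang. The correct values are 15.6 and 13.2 Gyr, and we obtain an optimal upper bound on the age.

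## 1 Introduction

*Fractional calculus* goes back to the correspondence of Leibniz and l'Hôpital on derivatives of order one half, and it took its usual form with Liouville and Riemann. Its basic operation is an integral with a kernel $t^{\mu-1}$, which is an ordinary integral for $\mu=1$. Using this operation in the action [1] leads to modified Friedmann equations [2], whose additional term can accelerate the expansion.

In reference [3], the model with dust and radiation was fitted to cosmic chronometers and type Ia supernovae (SNe Ia), with a reported age of 33.6 Gyr. References [4, 5] studied a second version, governed by a Riccati equation, for which [5] reported 25.6 Gyr. Leon et al. [6] brought these results together and asked whether the theory can reconcile $H_0=73.04\pm1.04$ from SH0ES [7] with $H_0=67.36\pm0.54$ from Planck [8]. (We quote $H_0$ in ${\rm km\,s^{-1}Mpc^{-1}}$.) They found a trend towards the local value but no full resolution. The proposal continues to motivate extensions, such as the model with a scalar field and varying $G$ in [9].

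The strongest test known to us is that of Gelo et al. [10], continued in [11]. They showed numerically that the model of [3] conflicts with measurements of the cosmic microwave background (CMB) temperature at nonzero redshift. That test assumes a power-law kernel, and it disappears if photons do not feel the fractional term. It also leaves open which $H_0$ the theory predicts. The usual obstructions to late-time solutions of the tension [12, 13] do not answer this directly, since the kernel changes the sound horizon and the redshift of last scattering.

In the present paper, we find the largest $H_0$ compatible with the acoustic scale, both with and without a coupling to photons. We also exclude the Riccati version and correct the ages. Two ideas are borrowed. The fractional continuity equation has the form of adiabatic particle creation [14], and the CMB is best described with the temperature as time variable [15].

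## 2 Modified Friedmann equations

We consider a flat, expanding Friedmann–Lemaître–Robertson–Walker metric, with $8\pi G=c=1$ and $a(t_0)=1$. For a positive $C^2$ kernel $K(t)$, the equations are

$$3H^2-3\Gamma H=\rho\equiv\sum_i\rho_i,\qquad \Gamma\equiv\dot K/K,\tag{1}$$

$$\dot\rho_i+(3H-\Gamma)(\rho_i+p_i)=0.\tag{2}$$

The equations of [3–6] correspond to $K=t^{\nu}$, with $\nu=\mu-1$. A kernel is *log-concave* if $\dot\Gamma\le0$. Examples are the power laws with $\mu\ge1$, their tempered versions, and the exponential kernel, for which $\Gamma$ is constant. We study three models.

- In the *universal model* [3], dust and radiation all obey (2).
- In the *dark model*, radiation and baryons are conserved, and an arbitrary part of the dark matter obeys (2). We introduce it because it passes the test of [10].
- In the *Riccati model* [4, 5], a fractional Raychaudhuri equation is imposed as well. It fixes the pressure, so no equation of state is prescribed. We treat it in Section 2.5.

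As in the fit of [3], the first two models use only the Friedmann and continuity equations.

Let $b=T_0/T$, where $T\propto\rho_\gamma^{1/4}$ is the photon temperature. The big bang is at $b=0$ and $t=t_B$, last scattering is at $b_*$, and the drag epoch is at $b_d$. The standard expansion rate without $\Lambda$ and the standard sound horizon are

$$\bar H(b)=H_m\frac{\sqrt{b+b_{\rm eq}}}{b^2},\qquad \bar r_s(b)=\int_0^b w\,db,\qquad w\equiv\frac{c_s(b)}{b^2\bar H}.\tag{3}$$

Here $H_m=100\sqrt{\omega_m}\ {\rm km\,s^{-1}Mpc^{-1}}$, and $c_s$ is the photon–baryon sound speed. The function $w$ is decreasing.

In the universal model, Eq. (2) gives $b=a(K_0/K)^{1/3}$ and $\rho=3\bar H^2(b)$. In the dark model $b=a$, and $\omega_m$ is defined by $\rho=3\bar H^2$ at last scattering. In both cases we parameterize $H_0$ through

$$\Omega=\bar H^2(1)/H_0^2,\qquad X=1-\Omega,\qquad \gamma=X/\sqrt\Omega .\tag{4}$$

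The fractional density parameter is $x=\Gamma/H<1$. In the universal model, $x_0=X$ and $\Gamma_0=\gamma\bar H(1)$. In the dark model with $\Gamma>0$, these become upper bounds on $x_0$ and $\Gamma_0$.

If $\Gamma_0\le0$ in the universal model, or $\mu\le1$ in either model, Eq. (1) gives $H_0\le\bar H(1)\simeq38$. A log-concave kernel with $\Gamma_0>0$ has $\Gamma>0$ throughout the past. We therefore assume $\Gamma>0$ unless stated otherwise.

Differentiating (1), and denoting $d/d\ln a$ by a prime, we obtain

$$1+q=\varepsilon-\frac{\dot\Gamma}{(2-x)H^2},\qquad \frac{x'}{x}=\varepsilon+\frac{2(1-x)}{x(2-x)}\frac{\dot\Gamma}{H^2},\tag{5}$$

where $q$ is the deceleration parameter and

$$\varepsilon\equiv\frac{-\dot\rho}{3H^3(2-x)}\ \ge\ \frac{(3-x)(1-x)}{2-x}.\tag{6}$$

The inequality follows from $-\dot\rho\ge(3H-\Gamma)\rho$. It is an equality for pure dust obeying (2).

### 2.1 The age of the Universe

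For a power law, $\dot\Gamma/H^2=-x^2/\nu$, and Eqs. (5) and (6) give

$$\frac{dx}{d\ln t}\ge\frac{(1-x)\,[3\nu-(\nu+2)x]}{2-x}.$$

If $3\nu>(\nu+2)x_0$, then $x$ decreases towards the past, and

$$\ln\frac{t_0}{t_B}\le I(\nu,x_0)\equiv\int_0^{x_0}\frac{(2-x)\,dx}{(1-x)[3\nu-(\nu+2)x]}.\tag{7}$$

For $\nu\neq1$ the integral is

$$I(\nu,x_0)=\frac{1}{2(\nu-1)}\left[\frac{4-\nu}{\nu+2}\ln\Big(1-\frac{(\nu+2)x_0}{3\nu}\Big)-\ln(1-x_0)\right].$$

Equality holds in (7) for pure dust obeying (2). Since $I$ is finite, $t_B>0$. Hence *the age is $t_0-t_B$*, whereas $t_0$ is the time elapsed since the zero of the kernel.

Equation (7) also controls the early Universe. If $\nu\le x_0$, Eqs. (5) and (6) give $q_0\ge(1-x_0)^2/(2-x_0)>0$. Present acceleration thus requires $\nu>x_0$. In that case (7) applies and $I(\nu,x_0)\le I(x_0,x_0)$. Rescaling the integration variable by $x_0$ shows that $I(x_0,x_0)$ increases with $x_0$. For $\Omega\ge1/5$ it is at most

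$$I(4/5,4/5)=\tfrac{20}{7}\ln15-\tfrac52\ln5<\ln42 .$$

Therefore $\Gamma<42\,\Gamma_0$ at all past times. At last scattering, $H\ge\bar H(1)b_*^{-3/2}$. In both models, every accelerating power-law solution with $\Omega\ge1/5$ then satisfies

$$x<42\,\gamma\,b_*^{3/2}\qquad\text{for } b\le b_*.\tag{8}$$

We now consider general kernels in the universal model. Defining $y=\Gamma/\bar H=x/\sqrt{1-x}$ and $g=a/b$, Eqs. (1) and (2) become

$$\frac{\dot b}{b}=\bar H\varphi(y),\qquad\frac{d\ln g}{d\ln b}=\psi(y),\qquad\varphi=\frac y6+\sqrt{1+\frac{y^2}4},\qquad\psi=\frac{y}{3\varphi}.\tag{9}$$

For $y\ge0$ we have

$$0<\frac{d\ln\varphi}{dy}\le\frac16+\frac{y}{4+y^2}<\frac12,\qquad 0<\frac{d\psi}{dy}=\frac{1}{3\varphi^2\sqrt{1+y^2/4}}\le\frac13.\tag{10}$$

For pure dust and constant $\Gamma$, Eq. (5) reads $\dot x=\Gamma(3-x)(1-x)/(2-x)$. Its solution is

$$\Gamma(t-t_B)=3\ln\frac{g}{g_B}=-\frac12\ln\Big[(1-x)\Big(1-\frac x3\Big)\Big],\qquad\frac{x^2}{1-x}=\gamma^2b^3.\tag{11}$$

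In general, the age is $\int_0^1db/(b\bar H\varphi)$. The quantity $\bar H\varphi=\Gamma/6+\sqrt{\Gamma^2/4+\bar H^2}$ increases with both $\Gamma$ and $\bar H$. We have $\bar H\ge\bar H(1)b^{-3/2}$, and a log-concave kernel has $\Gamma\ge\Gamma_0$ in the past. Comparing with (11), *every log-concave kernel satisfies*

$$H_0(t_0-t_B)\le\frac{1}{2(1-\Omega)}\ln\frac{3}{\Omega(2+\Omega)}.\tag{12}$$

Equality holds for (11). The bound cannot be improved within the power laws either. If $\nu\to\infty$ at fixed $\Gamma_0$, then $t_0=\nu/\Gamma_0$ diverges while the age stays bounded, so $\Gamma\to\Gamma_0$ uniformly on $[t_B,t_0]$.

### 2.2 The sound horizon

In the universal model, the comoving sound horizon $r_s=\int c_s\,dt/a$ obeys $dr_s/db=w/(g\varphi)$. A positive $\Gamma$ shortens the time needed to cool to a given temperature, but it also stretches the waves further. We show that the second effect prevails. Assume only that, up to the drag epoch,

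$$0\le x\le 3/4,\qquad\text{that is,}\qquad \bar H\le H\le2\bar H.\tag{13}$$

Then $0\le y\le3/2$, so $\varphi(1-\psi)=\sqrt{1+y^2/4}-y/6\le1$. Since $w$ decreases, $\bar r_s\ge bw$. Hence

$$\frac{d}{db}\frac{\bar r_s}{g}=\frac{w-\psi\,\bar r_s/b}{g}\le\frac{w(1-\psi)}{g}\le\frac{w}{g\varphi}=\frac{dr_s}{db}.$$

Moreover, $\psi\le1/3$ in this range, so $\bar r_s/g=O(b^{2/3})$ as $b\to0$. Integrating, we obtain

$$r_s(b)\ge (K_0/K)^{1/3}\,\bar r_s(b),\qquad b\le b_d.\tag{14}$$

Thus *the physical sound horizon at a given temperature is at least the standard one*. Log-concavity was not used. The argument also holds if a positive $\Lambda$ is added to $3\bar H^2$, because $w$ still decreases.

The kernel can also be recovered from distances, whatever the sign of $\Gamma$. The function $V=aK_0/K=b^3/a^2$ satisfies

$$V'=(1-x)V=\frac{H_m^2(1+b_{\rm eq}/b)}{(aH)^2}.$$

With $D_H=1/H$ and $D_M=\int_0^zD_H\,dz$, this integrates to

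$$V(z)=\frac{K_0}{(1+z)K}=1-H_m^2\int_0^{D_M(z)}\Big(1+\frac{b_{\rm eq}}b\Big)(1+z)D_H\,dD_M .\tag{15}$$

### 2.3 The distance to last scattering

We write $r_*=r_s(b_*)$ and $\bar r_*=\bar r_s(b_*)$, and define

$$R\equiv H_m\,g_*D_M(z_*)=\int_0^1\frac{\kappa}{W}\,db.\tag{16}$$

Here $\kappa=(b+b_{\rm eq})^{-1/2}$ for $b>b_*$, and $\kappa=0$ otherwise. For $g=1$, $R$ is the usual shift parameter and $W=H/\bar H$. In the universal model,

$$W=\varphi(y)\exp\int_{b_*}^b\psi(y)\,\frac{db}{b}.\tag{17}$$

The acoustic angle is $\theta_*=r_*/D_M(z_*)=H_mg_*r_*/R$. By (14), matching its observed value requires

$$R\ge R_{\rm obs}\equiv H_m\bar r_*/\theta_*.\tag{18}$$

Both $\varphi$ and $\psi$ increase, and log-concavity gives $y\ge\Gamma_0/\bar H$. Therefore *at fixed $H_0$, the exponential kernel maximizes $R$ among all log-concave kernels*. We denote this maximum by $R_U(H_0)$. It decreases strictly with $H_0$, because $\Gamma_0=H_0-\bar H^2(1)/H_0$ increases.

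To evaluate it, we compare $W$ with a pure dust counterpart $W_d\ge1$. Defining $\mathcal R=\int_0^1b^{-1/2}\,db/W_d$, we have the identity

$$R-\mathcal R+C=\int_0^1(b^{-1/2}-\kappa)\Big(1-\frac1{W_d}\Big)db+\int_0^1\kappa\Big(\frac1W-\frac1{W_d}\Big)db,\tag{19}$$

where $C=2-2\sqrt{1+b_{\rm eq}}+2\sqrt{b_*+b_{\rm eq}}$. The right-hand side is non-negative if $W\le W_d$. If $\ln W_d\le\gamma b^{3/2}$, the first integral is at most $\gamma(b_{\rm eq}+b_*^2)/2$, since $b^{-1/2}-\kappa\le b_{\rm eq}/(2b^{3/2})$ for $b>b_*$. For $W\geq1$, the second integral is controlled by $1/W-1/W_d\le\max\{\ln(W_d/W),0\}$.

For the exponential kernel, let $W_d$ be (17) with $y=\gamma b^{3/2}$ and lower limit zero. The actual $y$ satisfies

$$0\le\gamma b^{3/2}-y\le\tfrac12\gamma b_{\rm eq}\sqrt b .$$

Then (10) gives $\ln W_d\le\gamma b^{3/2}$ and

$$0\le\ln(W_d/W)\le\gamma\big(\tfrac7{12}b_{\rm eq}+\tfrac29b_*^{3/2}\big).$$

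Using $\int\kappa\,db\le2$, we obtain

$$\mathcal R_U-C\le R_U\le\mathcal R_U-C+\gamma\eta_U,\qquad\eta_U=\tfrac53b_{\rm eq}+\tfrac49b_*^{3/2}+\tfrac12b_*^2 .\tag{20}$$

From (11), $W_d=(1-x/3)^{5/6}(1-x)^{-2/3}$. Changing the integration variable to $x$ gives

$$\mathcal R_U=\frac{2\,\Omega^{1/6}}{3X^{1/3}}\int_0^X\frac{(1-x/2)\,dx}{x^{2/3}(1-x)^{1/2}(1-x/3)^{5/6}}.\tag{21}$$

### 2.4 Conserved photons and baryons

In the dark model, the present matter density depends on the history of the kernel, so the preceding comparison does not apply. We introduce $\tilde\Gamma=H-\bar H^2/H$, for which

$$W=\chi(\tilde\Gamma/\bar H),\qquad\chi(y)=y/2+\sqrt{1+y^2/4},\qquad\tilde\Gamma_0=\gamma\bar H(1).$$

We will bound $\tilde\Gamma$ from below for a log-concave kernel, assuming $b_{\rm eq}\le b_*$.

Let $\Omega_c(a)$ be the density parameter of the dust that obeys (2), and let $k=1-K_*/K$. Then $\tilde\Gamma=\Gamma+k\Omega_cH$ and $k'=x(1-k)$. Differentiating with the help of (5), we find for $a\ge b_*$

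$$\tilde\Gamma'=\frac{\dot\Gamma}{H}\Big(1-\frac{k\Omega_c}{2-x}\Big)+\Gamma\Omega_c\Big[1-(3-\varepsilon)\frac kx\Big].\tag{22}$$

The first term is non-positive. The radiation fraction satisfies $\Omega_r\le(1-x)b_{\rm eq}/a$, so

$$\varepsilon=\frac{3(1-x)+\Omega_r-x\Omega_c}{2-x}\le\frac34(2-x)+\frac{b_{\rm eq}}{2a}.\tag{23}$$

Now define $Z=3k(2+x)/(4x)\ge0$. Equation (5) gives $x'\le\varepsilon x$, and therefore

$$Z'\ge\frac34(2+x)-\Big(x+\frac{2\varepsilon}{2+x}\Big)Z\ge\frac32-\Big(\frac32+\frac{b_{\rm eq}}{2a}\Big)Z.$$

In the last step we used (23) and $x+\frac{3(2-x)}{2(2+x)}=\frac32-\frac{x(1-x)}{2+x}$.

The function $1-b_*/a$ satisfies the opposite differential inequality. Like $Z$, it vanishes at $a=b_*$, so $Z\ge1-b_*/a$. Using (23) again,

$$(3-\varepsilon)\frac kx\ge Z\Big(1-\frac{b_{\rm eq}}{3a}\Big)\ge1-\frac{a_1}{a},\qquad a_1\equiv b_*+\frac{b_{\rm eq}}3 .$$

Since $\Gamma\Omega_c\le\tilde\Gamma$, Eq. (22) gives $\tilde\Gamma'\le a_1\tilde\Gamma/a$. Integrating up to the present,

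$$\tilde\Gamma(a)\ge\tilde\Gamma_0\,e^{-a_1/a}.\tag{24}$$

Inserting (24) in (16) gives an upper bound on $R$ that decreases with $H_0$. To evaluate it, take $W_d=\chi(\gamma b^{3/2})$ in (19). We have $0<d\ln\chi/dy\le1/2$ and

$$\tilde\Gamma_0e^{-a_1/b}/\bar H\ge\gamma b^{3/2}-\gamma(b_*+b_{\rm eq})\sqrt b .$$

Hence, *for every increasing log-concave kernel and every coupled fraction of the dark matter*,

$$R\le\mathcal R_D-C+\gamma\eta_D,\qquad\eta_D=b_{\rm eq}+\tfrac12b_*+\tfrac12b_*^2,\tag{25}$$

where

$$\mathcal R_D=\frac{2\,\Omega^{1/6}}{3X^{1/3}}\int_0^X\frac{(1-x/2)\,dx}{x^{2/3}(1-x)^{2/3}}.\tag{26}$$

This is optimal up to the small term $\gamma\eta_D$. Indeed, constant $\Gamma$ and $\Omega_c=0$ give $W\le W_d$, and so $R\ge\mathcal R_D-C$. That case has the background of the self-accelerating braneworld [16], whose difficulty with distance data is well known [17].

### 2.5 The Riccati model

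With $\alpha=tH$ and $P=(\mu-1)(\mu-2)$, this model is defined by [5, 6]

$$\alpha'=9-2\mu-3\alpha+\frac P\alpha,\qquad q=2+\frac{2(\mu-4)}{\alpha}-\frac{P}{\alpha^2}.\tag{27}$$

We allow any real $\mu$ and any solution with $\alpha>0$. In terms of $\zeta=1/\alpha$ and $u=2-q$, we have

$$u=2(4-\mu)\zeta+P\zeta^2=\big[(\mu-\tfrac32)\zeta-1\big]^2-1+5\zeta-\tfrac14\zeta^2,\tag{28}$$

$$u'=(u+P\zeta^2)(3-\zeta-u).$$

We claim that

$$u'>u\,(9/4-u)\qquad\text{whenever }0<u\le2.\tag{29}$$

By (28), $u\le2$ implies $\zeta^2-20\zeta+12\ge0$. Thus either $\zeta<5/8$ or $\zeta>19$.

Suppose first that $\zeta<5/8$, so that $3-\zeta-u>19/8-u>0$. If $P\ge0$, Eq. (29) follows at once. If $P<0$, then $1<\mu<2$ and $P\ge-1/4$. Consequently $u\ge4\zeta-\zeta^2/4$, and $-P\zeta^2/u\le\zeta/(16-\zeta)<1/20$. This gives $u'>\frac{19}{20}u(\frac{19}8-u)>u(\frac94-u)$.

Suppose next that $\zeta>19$. The square in (28) is then smaller than $(\zeta/2-5)^2$, which forces $\mu<2$. It follows that $u+P\zeta^2=2u-2(4-\mu)\zeta<-72$, while $3-\zeta-u<-16$. Their product exceeds $u(9/4-u)$, which completes the proof of (29).

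Assume now that $q(z_1)\ge0$, and let $n=\ln[(1+z)/(1+z_1)]\ge0$. Comparing (29) with the logistic equation gives $u\le18/(8+e^{9n/4})$. In particular, $q>0$ at all earlier times, and $\int_0^nu\,dn\le\ln9$. Since $d\ln H/dn=3-u$, we conclude that

$$H(z)\ge\frac{H(z_1)}9\Big(\frac{1+z}{1+z_1}\Big)^3,\qquad\int_z^\infty\frac{dz}{H}\le\frac92\,\frac{(1+z_1)^3D_H(z_1)}{(1+z)^2}.\tag{30}$$

Thus *a single instant of deceleration bounds the particle horizon at all earlier times, uniformly in $\mu$*.

The age in this model follows from the exact solution in [5, 6]. Let $r=\sqrt{(4\mu-9)^2+24}$ and $\alpha_\pm=(9-2\mu\pm r)/6$. That solution reads

$$a^3\propto t^{3\alpha_-}\Big[\Big(\frac t{t_0}\Big)^r-\frac{\alpha_0-\alpha_+}{\alpha_0-\alpha_-}\Big].$$

For $\alpha_0>\alpha_+$, the scale factor vanishes at a positive time, and

$$t_0-t_B=\frac{\alpha_0}{H_0}\Big[1-\Big(\frac{\alpha_0-\alpha_+}{\alpha_0-\alpha_-}\Big)^{1/r}\Big].\tag{31}$$

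## 3 Methodology and dataset

We insert published measurements in the preceding inequalities, so no sampling or numerical integration is needed. As in [3–6], we work at the background level, with $1+z=1/a$ and the usual distance relations. We identify the acoustic ruler with the sound horizon.

### 3.1 Cosmic microwave background

From Planck [8] we take $\omega_m=0.1430$, $1/b_*=1090.92$, $1/b_{\rm eq}=3403$ and $100\,\theta_*=1.04110$. The standard sound horizons are $\bar r_*=144.43$ Mpc and $\bar r_d=147.09$ Mpc. We count the small neutrino mass density as dust. These values give

$$R_{\rm obs}=1.7499,\qquad C=0.06929,\qquad\eta_U=5.03\times10^{-4},\qquad\eta_D=7.53\times10^{-4}.$$

For the uncertainty of $R_{\rm obs}$ we use $\sigma=0.0046$, from the distance prior $R=1.7502\pm0.0046$ [18].

This calibration is appropriate when the fractional term is small before last scattering. For accelerating power-law solutions with $H_0\le84$, smallness is a consequence of (8), which gives $x<0.0021$. For other kernels the calibration is an assumption.

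We also use $T_0=2.7255$ K and the measurement $T=5.13\pm0.06$ K at $z=0.886$ [19].

### 3.2 Baryon acoustic oscillations

DESI DR2 [20] gives $D_M/r_d=21.58\pm0.15$ and $D_H/r_d=17.64\pm0.19$ at $z=0.934$. At $z=2.33$ it gives $D_M/r_d=38.99\pm0.53$ and $D_H/r_d=8.63\pm0.10$.

Its six radial measurements of $(1+z)D_H/r_d$ lie between 28.7 and 34.2. When applying (15), and only then, we assume that this quantity stays below 36 throughout $0\le z\le2.33$.

### 3.3 Results and discussion

Expanding the integrands of (21) and (26), we obtain series of the form

$$\mathcal R=2\,\Omega^{1/6}\Big(1+\sum_{n\ge1}C_nX^n\Big).\tag{32}$$

For $\Lambda$CDM, $W_d=(1+Xb^3/\Omega)^{1/2}$ gives $\mathcal R_\Lambda=2\Omega^{1/6}\,{}_2F_1(\frac16,\frac23;\frac76;X)$, which has the same form. All coefficients are positive, and Table 1 lists the first six.

| Model | $C_1$ | $C_2$ | $C_3$ | $C_4$ | $C_5$ | $C_6$ |
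|---|---|---|---|---|---|---|
| Universal | 0.069444 | 0.029982 | 0.018644 | 0.013158 | 0.009914 | 0.007798 |
| Dark | 0.041667 | 0.031746 | 0.021605 | 0.015828 | 0.012260 | 0.009883 |
| $\Lambda$CDM | 0.095238 | 0.042735 | 0.025991 | 0.018107 | 0.013629 | 0.010784 |

*Table 1. Coefficients of the series (32).*

For the two fractional models, $(3n+1)C_n<1/5$ when $n\ge7$. In (21), the non-constant Taylor coefficients of $(1-x/2)(1-x)^{-1/2}$ lie in $[0,1/8]$. Those of $(1-x/3)^{-5/6}$ are at most $3^{-n}$, so $(3n+1)C_n\le3^{-n}+3/16$. In (26), $(3n+1)C_n=d_{n-1}(3n-2)/(6n)$, where the coefficients $d_n$ of $(1-x)^{-2/3}$ decrease and $d_6<2/5$. In both cases, the remainder of the sum after six terms lies between $0$ and $X^7/(110\,\Omega)$. Including it gives Table 2.

| $H_0$ | 57 | 60 | 62 | 67.36 | 73.04 |
|---|---|---|---|---|---|
| $\Omega$ | 0.44026 | 0.39734 | 0.37212 | 0.31525 | 0.26813 |
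| Universal, $R\le$ | 1.7697 | 1.7496 | 1.7368 | 1.7048 | 1.6741 |
| Dark, $R\le$ | 1.7455 | 1.7245 | 1.7112 | 1.6786 | 1.6478 |

*Table 2. The bounds (20) and (25), to be compared with $R_{\rm obs}=1.7499\pm0.0046$. Each entry also holds for all larger $H_0$.*

**Universal model.** Combining (18) with Table 2, every power-law or log-concave kernel with $x\le3/4$ up to the drag epoch must have

$$\boxed{H_0<60\ {\rm km\,s^{-1}Mpc^{-1}}}\tag{33}$$

for the central calibration. A change of $1\sigma$ in $R_{\rm obs}$ moves the limit by about 0.7. At $H_0=73.04$ the distance falls short by more than $16\sigma$. At the best fit $H_0=69.2$ of [3], it falls short by more than $9\sigma$.

To check sharpness, take the exponential kernel with $H_0=59.5$. The lower bound in (20) gives $R\ge1.7513$. Equations (9) and (10) give $g_*r_*/\bar r_*\le\exp(2\gamma b_*^{3/2}/9)<1+10^{-5}$. The acoustic angle is thus too small at 59.5 and too large at 60, so it takes the observed value in between. By the uniform convergence noted after (12), the same holds for all sufficiently large $\mu$.

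The direction of the effect does not depend on the Planck numbers. For $0<X\le4/5$, Table 1 and the remainder bound give

$$\mathcal R_\Lambda-\mathcal R_U\ge2\,\Omega^{1/6}(0.0257-0.0120)X>0.009\,\gamma.$$

Also, $\eta_U<0.009$ whenever $b_*,b_{\rm eq}\le1/200$, and (19) gives $R_\Lambda\ge\mathcal R_\Lambda-C$. Hence $R_U<R_\Lambda$ at equal $H_0$. For any such calibration whose $\Lambda$CDM solution has $1/5\le\Omega<1$, the fractional model therefore needs a lower $H_0$ than $\Lambda$CDM.

**Dark model.** Suppose that $0<x\le x_{\max}$ before last scattering. At those times $\rho\le3\bar H^2$, so $H\le\bar H/\sqrt{1-x_{\max}}$. Matching $\theta_*$ then requires $R\ge R_{\rm obs}\sqrt{1-x_{\max}}$. For $x_{\max}\le0.004$, which covers (8), this means $R>1.746$. Table 2 gives

$$\boxed{H_0<57\ {\rm km\,s^{-1}Mpc^{-1}}}\tag{34}$$

for every increasing log-concave kernel. The extremal case of Section 2.4 has $R\ge1.7516$ at $H_0=56$, so it matches $\theta_*$ between 56 and 57. Reaching $H_0=73.04$ would require $x_{\max}>0.11$, over fifty times what (8) permits for accelerating power laws.

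**Other kernels.** Equation (15) constrains the universal model without log-concavity. With $\lambda=r_d/\bar r_d$, it gives

$$V(z)\ge1-0.01241\,\lambda^2\,D_M(z)/r_d\tag{35}$$

as long as $z\le2.33$ and $b\ge0.3$.

For a non-decreasing kernel $b\ge a$, so (35) applies at $z=2.33$. Under (13), Eq. (14) then yields

$$\lambda^3\ge3.33\,V(2.33)\ge3.33\,(1-0.484\lambda^2).$$

Hence $\lambda>1.10$, or $r_d>161$ Mpc, for the central data. Since acoustic oscillations and uncalibrated SNe Ia determine $H_0r_d$, the inferred $H_0$ drops by at least 9%.

For a completely arbitrary kernel, relieving the tension requires $\lambda\le1$. Then (35) gives $V\ge0.732$ for $z\le0.886$. The condition on $b$ holds there by continuity, because $b^3=Va^2$. It follows that

$$T(0.886)=\frac{T_0(1+z)}{[(1+z)V]^{1/3}}<4.62\ {\rm K},$$

which is more than $8\sigma$ below the measurement. The temperature test of [10] thus extends to every kernel that does not enlarge the sound horizon.

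**Riccati model.** The quantity $(1+z)D_H/r_d=1/(\dot a\,r_d)$ falls from $34.1\pm0.4$ at $z=0.934$ to $28.7\pm0.3$ at $z=2.33$. The expansion must therefore decelerate somewhere in this interval. By Section 2.5, it also decelerates at $z_1=2.33$. The sound horizon cannot exceed the particle horizon, so (30) gives

$$\theta_*\le\frac{9\,(1+z_1)^3D_H(z_1)}{2\,(1+z_*)^2D_M(z_1)}<\frac{37}{(1+z_*)^2}.\tag{36}$$

The observed angle would require $z_*<60$, whatever the values of $\mu$, $H_0$ and $r_d$. However, $1+z_*\ge1/b_*$ if photons are conserved, and also if they obey (2) with $\mu\ge1$. Then $\theta_*<3.2\times10^{-5}$, which is too small by a factor of more than 300. This model can describe low redshifts, but it cannot be continued back to the big bang in agreement with the CMB.

**Ages.** For the joint fit of [3], $(H_0,\Omega,\mu)=(69.2,\,0.228,\,2.839)$. Neglecting radiation, Eq. (7) gives $\ln(t_0/t_B)=0.623$. The age is therefore **15.6 Gyr**, in place of 33.6 Gyr. By (12), no log-concave kernel with the same $H_0$ and $\Omega$ exceeds 16.3 Gyr.

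For the joint fit of [5], $(H_0,\mu,\alpha_0)=(68.4,\,1.840,\,1.7901)$. Equation (31) gives $t_B/t_0=0.486$ and an age of **13.2 Gyr**, in place of 25.6 Gyr. This is close to the globular cluster estimate of 13.5 Gyr [21]. The reported factor of two came from the choice of time origin.

## 4 Conclusions

We have answered the question raised in [6]: the fractional models considered there do not resolve the $H_0$ tension. With dust and radiation, the acoustic scale imposes the sharp limit $H_0<60$ on all fractional orders and log-concave kernels, under the early-time condition (13). Exempting photons and baryons restores the standard temperature law, but it lowers the limit to 57 for a standard early Universe. The Riccati version has too small a causal horizon to produce the acoustic scale. On the other hand, the very large ages attributed to these models disappear once time is counted from the big bang.

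These results concern the background equations and the calibration of Section 3, and they do not replace a calculation of the CMB spectra. They do not cover a decreasing kernel combined with $\Lambda$, kernels that act as early dark energy in the dark model, or theories with additional fields such as [9].
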